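\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ex}{\mathcal{E}\mathit{x}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\wedge}
\newcommand{\pt}{\star}
\newcommand{\ep}{\varepsilon}
\newcommand{\xto}{\xrightarrow}

\title{The additivity of fixed point invariants via the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the additivity of the Reidemeister trace, in the form proved by
Ponto and Shulman, from the fact that the identity map of the circle has
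trace zero. One mapping cone, parametrized by the circle, turns this
vanishing into the additivity formula. The argument stays inside the
ordinary bicategory of parametrized spectra and needs no duality theory for
diagrams. The linearity formula for absolute weighted homotopy colimits then
follows by induction on cells.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Lefschetz number of a self-map $f$ of a finite complex $X$ obeys two
classical laws. It is \emph{additive} along an invariant subcomplex $Y$, and
it is \emph{multiplicative} on products:
\[
  L(f)=L(f|_Y)+L(f/Y), \qquad\qquad L(f\times f')=L(f)\,L(f').
\]
Here $L(f/Y)$ is computed in reduced homology. Dold and Puppe \cite{DP}
described $L(f)$ as a trace in a symmetric monoidal category. Ponto
\cite{Ponto} described the finer Reidemeister trace $R(f)$ as a trace in the
bicategory $\Ex$ of parametrized spectra \cite{MS}. In these terms the two
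laws look very different. Multiplicativity comes straight from the
definition of a trace, even for nontrivial fibrations \cite{PSmult}.
Additivity does not, and it is false for general endomorphisms of
distinguished triangles \cite{Ferrand}.

We will see that additivity is nevertheless a consequence of
multiplicativity, applied to a family over the circle. This gives a short
proof of the following theorem of Ponto and Shulman, which refines a formula
of Ferrario \cite{Ferrario}.

\begin{thm}[{\cite[\S1 and \S6]{PS}}]\label{thm:main}
Let $X$ and $Y$ be closed smooth manifolds or compact ENRs, and let
$i\colon Y\to X$, $f\colon X\to X$ and $g\colon Y\to Y$ be maps with
$fi=ig$. Then
\[
  R(f)-i_*R(g)=R_{X|Y}(f)\qquad\text{in }\pi_0^s(\Lambda^fX_+).
\]
If $i$ is a cofibration, the quotient map $X\to X/Y$ carries $R_{X|Y}(f)$ to
the reduced Reidemeister trace $R_{(X/Y)|\pt}(f/Y)$ of the based map $f/Y$.
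\end{thm}

In this statement $\Lambda^fX$ is the space of paths $x\leadsto f(x)$. The
\emph{relative Reidemeister trace} $R_{X|Y}(f)$ is the trace of the map
induced on the fiberwise mapping cone of $i$; see \S\ref{sec:reid}.

May \cite{May} proved additivity for symmetric monoidal traces by analyzing
the smash product of a cofiber sequence with its dual, and Groth, Ponto and
Shulman \cite{GPS} carried his proof over to derivators. To reach
Theorem~\ref{thm:main}, Ponto and Shulman developed duality and trace for
profunctors in a derivator bicategory \cite{PSlin}, and then enhanced $\Ex$
to such a structure \cite{PS}. The later proofs of May's theorem by Ramzi
\cite{Ramzi} and by Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY} pass to
traces of stable $\infty$-categories and invoke the additivity theorem for
those \cite{HSS}. One can also work with cellular chains, where additivity
is elementary, but one must then identify the homotopical traces, including
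the relative one, with algebraic traces; compare \cite{Ponto,PontoRel}.

Our proof needs none of these enhancements or comparisons. Given a map
$v\colon M\to N$ with cone $C$, let $z$ travel around the circle and take
the cone of
\[
  M\longrightarrow S^1\sm N,\qquad m\longmapsto z\sm v(m).
\]
Each of these maps is null-homotopic, but the family remembers $v$: its
total object splits stably and naturally as
\[
  \Sigma M\vee\Sigma C\vee\Sigma^2N .
\]
By multiplicativity, a trace on this total object factors through the trace
of the identity of the circle, which is zero. The resulting relation
$-\tr f_M-\tr f_C+\tr f_N=0$ is additivity.

The principle of computing a trace on a colimit as a composite of two traces
is due to Ponto and Shulman \cite{PSmult,PSlin}; see \cite{CCRY} for general
local systems. What appears to be new is the family above, and the resulting
observation that the circle can replace the arrow category. The gain is that
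the circle is already an object of $\Ex$.

In \S\ref{sec:traces} we recall $\Ex$ and prove two known formal lemmas. The
argument just outlined occupies \S\ref{sec:circle}, and in \S\ref{sec:reid}
we specialize it to Theorem~\ref{thm:main}. In \S\ref{sec:lin}, which is not
needed for that theorem, we recover the general linearity formula of
\cite{PS} for Lefschetz numbers and Reidemeister traces, for any absolute
weight in based spaces. The derivator bicategory of \cite{PS} and its traces
of parametrized profunctors are neither used nor reconstructed here.

\section{Traces of parametrized spectra}\label{sec:traces}

We begin with the setting in which Theorem~\ref{thm:main} is stated
\cite[Chapters 16--17]{MS}, \cite{PSshadows}. The objects of $\Ex$ are
spaces. A 1-cell from $Y$ to $X$ is a spectrum over $Y\times X$, and a
2-cell is a map in the stable homotopy category. A 2-cell is invertible if
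it is so on every derived fiber. Composition $\odot$ is written from left to
right and is additive in each variable. A 1-cell $P$ from $X$ to $X$ has a
\textbf{shadow} $\sh P$, which is a spectrum, and there are coherent natural
rotation isomorphisms $\sh{M\odot N}\cong\sh{N\odot M}$. The bicategory is
\textbf{closed}; in particular, $-\odot V$ always has a right adjoint
$V\rhd-$.

Our constructions use \textbf{ex-fibrations}, that is, Hurewicz fibrations
with a section that is a fiberwise closed cofibration. We identify these
with their suspension spectra. They are preserved by wedges, by pushouts and
sequential colimits along fiberwise closed cofibrations, by smash products
with well-based spaces, and by $\odot$ \cite[\S8.2]{MS}. Thus the
\textbf{fiberwise cone} $C(v)=N\cup_v(I\sm M)$ of a map $v\colon M\to N$ of
ex-fibrations is again one. On ex-fibrations the operations of $\Ex$ have
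the following point-set description \cite{PSmult,Mal}.
\begin{itemize}
\item The fiber $(M\odot N)_{z,x}$ is the union over $y$ of the spaces
$M_{z,y}\sm N_{y,x}$, and $\sh P$ is the union of the $P_{x,x}$, in both
cases with basepoints identified. Composition commutes with colimits and
with smashing by a based space, hence with cones.
\item The unit $U_X$ is the space of paths in $X$ with a disjoint section.
The unit isomorphisms insert constant paths, all of which we denote by $c$.
\item For $i\colon Y\to X$, the \textbf{base change objects} ${}_iX$ and
$X_i$ consist of the paths $i(y)\leadsto x$ over $(y,x)$ and the paths
$x\leadsto i(y)$ over $(x,y)$, respectively, with disjoint sections. The
functors ${}_iX\odot-$ and $-\odot X_i$ are pullback along $i$. For
$f\colon X\to X$ we have $\sh{X_f}=\Lambda^fX_+$.
\end{itemize}
An ex-fibration over $X$, such as $S_X=X\sqcup X$, is regarded as a 1-cell
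from the point $\pt$ to $X$.

A 1-cell $M$ from $Y$ to $X$ is (right) \textbf{dualizable} if there are
2-cells $\eta\colon U_Y\to M\odot DM$ and $\ep\colon DM\odot M\to U_X$
satisfying the triangle identities. Equivalently \cite[\S16.4]{MS}, the
canonical map
\[
  \mu_M\colon W\odot(M\rhd U_X)\longrightarrow M\rhd W
\]
is invertible for every $W$. Finite sums and retracts of dualizable 1-cells
are dualizable. So is ${}_iX$: its dual is $X_i$, with
$\eta(\gamma)=(i\gamma,c)$ and with $\ep$ given by concatenation. Finally,
$S_X$ is dualizable when $X$ is a compact ENR, in particular a closed
manifold \cite[\S18.5]{MS}. This is the fact that allows $R(f)$ to be
defined.

For dualizable $M$, the \textbf{trace} of $f\colon Q\odot M\to M\odot P$ is
\[
  \sh Q\xto{\eta}\sh{Q\odot M\odot DM}\xto{f}\sh{M\odot P\odot DM}
  \cong\sh{DM\odot M\odot P}\xto{\ep}\sh P .
\]
We omit $Q$ when it is a unit. If also $Y=\pt$, the trace is an element of
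$\pi_0\sh P$. The trace is additive in $f$, natural in $P$, and cyclic
\cite[\S7]{PSshadows}. The last two properties say that
\begin{align}
  \tr\bigl((\id\odot\theta)f\bigr)&=\sh\theta\circ\tr f
    &&\text{for }f\colon M\to M\odot P,\ \theta\colon P\to P',
    \label{eq:nat}\\
  \tr\bigl((u\odot\id)f\bigr)&=\tr(fu)
    &&\text{for }f\colon N\to M\odot P,\ u\colon M\to N,
    \label{eq:cyc}
\end{align}
where $M$ and $N$ are dualizable. Consequently traces are invariant under
isomorphism, and the trace of a matrix on a finite sum is the sum of the
traces of its diagonal entries.

The first lemma is multiplicativity.

\begin{lem}[{\cite[Prop.~7.5]{PSshadows}}]\label{lem:mult}
If $M$ and $N$ are composable dualizable 1-cells, then $M\odot N$ is
dualizable. For $f\colon Q\odot M\to M\odot P$ and
$g\colon P\odot N\to N\odot P'$ we have
\[
  \tr\bigl((\id\odot g)(f\odot\id)\bigr)=\tr g\circ\tr f .
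\]
\end{lem}

\begin{proof}
Nesting the coevaluations and the evaluations makes $DN\odot DM$ a dual of
$M\odot N$. The trace on the left applies $\eta_M$, $f$, $\eta_N$ and $g$,
arriving in $\sh{M\odot N\odot P'\odot DN\odot DM}$. It then rotates $DM$ to
the front and evaluates it, and does the same with $DN$. The maps $\eta_N$
and $g$ involve neither $M$ nor $DM$, so by naturality $DM$ may be rotated
and evaluated before they are applied. In that order the composite is
$\tr g\circ\tr f$.
\end{proof}

For example, the identity of the based sphere $S^1$ has trace $-1$, the
degree of the transposition of $S^1\sm S^1$. Hence $N$ is dualizable if and
only if $\Sigma N$ is, and
\begin{equation}\label{eq:sign}
  \tr(\Sigma g)=-\tr g .
\end{equation}

The second lemma says that dualizability can be tested on a fiber.

\begin{lem}[{cf.\ \cite{LM}}]\label{lem:fiber}
Let $V$ be a 1-cell from a path-connected space $Y$ to $X$. If its
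restriction $V_y={}_yY\odot V$ is dualizable for some $y\colon\pt\to Y$,
then $V$ is dualizable.
\end{lem}

\begin{proof}
The $V_y$ are all isomorphic, so they are all dualizable. The right adjoint
of $-\odot{}_yY$ is restriction to $y$, namely $-\odot Y_y$. Composing
adjunctions therefore gives $(V\rhd W)\odot Y_y\cong V_y\rhd W$. These
isomorphisms identify $\mu_V\odot Y_y$ with $\mu_{V_y}$, since both are
adjoint to the map
\[
  W\odot(V\rhd U_X)\odot Y_y\odot{}_yY\odot V\longrightarrow W
\]
that evaluates twice. Thus $\mu_V$ is invertible on every fiber, and so is
invertible.
\end{proof}

\section{Additivity from the circle}\label{sec:circle}

Write $\T=\mathbb R/\Z$ for the unbased circle and $S^1$ for the same space
based at $0$. Classically, the next lemma holds because a rotation has no
fixed points. We prove it directly, by the argument that Stallings
\cite{Stallings} used for Gottlieb's theorem on centers of fundamental
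groups.

\begin{lem}\label{lem:circle}
The trace $\chi\in\pi_0\sh{U_\T}$ of the identity of $S_\T$ is zero.
\end{lem}

\begin{proof}
Define $\theta\colon U_\T\to U_\T$ by adding a full turn to each path:
$(\theta\gamma)(s)=\gamma(s)+s$. This does not move endpoints. The unit
isomorphism $S_\T\odot U_\T\to S_\T$ is $\gamma\mapsto\gamma(1)$, so
$\id\odot\theta$ is the identity 2-cell of $S_\T\odot U_\T$. By
\eqref{eq:nat}, $\chi=\sh\theta\chi$. Free loops in $\T$ are classified by
degree, so
\[
  \pi_0\sh{U_\T}=\pi_0^s(\Lambda\T_+)=\Z[t,t^{-1}],
\]
and $\sh\theta$ is multiplication by $t$. Hence $(1-t)\chi=0$ and $\chi=0$.
\end{proof}

\begin{cor}\label{cor:vanish}
Let $V$ be a 1-cell from $\T$ to $X$ with $V_0$ dualizable, and let
$F\colon V\to V\odot P$. Then $S_\T\odot V$ is dualizable and
$\tr(\id_{S_\T}\odot F)=0$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:fiber}, $V$ is dualizable. By Lemma~\ref{lem:mult}, so is
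$S_\T\odot V$, and the trace is $\tr F\circ\chi=0$.
\end{proof}

We now apply this to the family described in the introduction.

\begin{thm}\label{thm:add}
Let $M$ and $N$ be dualizable ex-fibrations over $X$, let $P$ be an
ex-fibration over $X\times X$, and let
\[
\xymatrix@R=16pt{
  M\ar[r]^-{v}\ar[d]_{f_M} & N\ar[d]^{f_N}\\
  M\odot P\ar[r]^-{v\odot\id} & N\odot P}
\]
be a commutative square of fiberwise ex-maps. Then $C=C(v)$ is dualizable,
and the induced map $f_C\colon C\to C\odot P$ satisfies
\[
  \tr f_C=\tr f_N-\tr f_M .
\]
\end{thm}

\begin{proof}
Let $V$ be the fiberwise cone, over $\T\times X$, of
\[
  \T\times M\longrightarrow\T\times(S^1\sm N),\qquad
  (z,m)\longmapsto\bigl(z,\,z\sm v(m)\bigr).
\]
This construction is functorial in $v$ and commutes with $-\odot P$, so the
square induces $F\colon V\to V\odot P$. Over $z=0$ the displayed map is
trivial, so $V_0\cong\Sigma M\vee\Sigma N$ is dualizable. By
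Corollary~\ref{cor:vanish}, $T=S_\T\odot V$ is dualizable and
$f_T=\id\odot F$ has trace zero.

It remains to split $T$. Since $S_\T\odot(\T\times M)=\T_+\sm M$, it is the
fiberwise cone of
\[
  \Delta\sm v\colon\T_+\sm M\longrightarrow\T_+\sm S^1\sm N,
  \qquad\text{where }\Delta(z)=z\sm z .
\]
Consider the three commutative squares of based spaces
\[
\xymatrix@R=16pt@C=16pt{
  \T_+\ar[r]^-{\Delta}\ar[d]_{p} & \T_+\sm S^1\ar[d]\\
  S^0\ar[r] & \pt}
\qquad
\xymatrix@R=16pt@C=16pt{
  \T_+\ar[r]^-{\Delta}\ar[d]_{q} & \T_+\sm S^1\ar[d]^{r}\\
  S^1\ar@{=}[r] & S^1}
\qquad
\xymatrix@R=16pt@C=16pt{
  \T_+\ar[r]^-{\Delta}\ar[d] & \T_+\sm S^1\ar[d]^{s}\\
  \pt\ar[r] & S^2}
\]
in which $p$ sends $\T$ to the non-basepoint and
\[
  q(z)=z,\qquad r(z\sm w)=w,\qquad s(z\sm w)=(z-w)\sm w .
\]
Smashing their rows with $v$ and taking cones gives maps
\[
  T\to\Sigma M,\qquad T\to\Sigma C,\qquad T\to\Sigma^2N .
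\]
These are strictly natural in $v$ and commute with $-\odot P$. They
therefore intertwine $f_T$ with $\Sigma f_M$, $\Sigma f_C$ and
$\Sigma^2f_N$, respectively.

The pair $(p,q)$ is the usual stable equivalence $\T_+\simeq S^0\oplus S^1$.
The pair $(r,s)$ is its suspension, preceded by the homeomorphism
$z\sm w\mapsto(z-w)\sm w$, so it is a stable equivalence too. On each fiber,
the long exact sequence of stable homotopy groups for the cone $T$ maps to
the sum of the sequences for the three other cones. By the five lemma,
\[
  T\longrightarrow\Sigma M\oplus\Sigma C\oplus\Sigma^2N
\]
is an isomorphism in $\Ex$. Thus $\Sigma C$ is a retract of $T$, so $C$ is
dualizable, and \eqref{eq:sign} gives
\[
  0=\tr f_T=-\tr f_M-\tr f_C+\tr f_N .\qedhere
\]
\end{proof}

\begin{rmk}
Taking $X=\pt$ and $P=S^0$ gives the additivity of the Lefschetz number. The
examples of \cite{Ferrand} are excluded because $f_C$ is the map induced on
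the cone. An arbitrary map completing a morphism of triangles need not come
from a map of the family $V$.
\end{rmk}

\section{Additivity of the Reidemeister trace}\label{sec:reid}

We first recall the invariants in Theorem~\ref{thm:main}, following
\cite[\S6]{PS}. Let $E$ be an ex-fibration over $X$. An ex-map
$\phi\colon E\to E$ over $f\colon X\to X$ determines a fiberwise ex-map
\[
  \phi^\sharp\colon E\to E\odot X_f,\qquad e\mapsto(\phi e,c),
\]
strictly naturally in $(E,\phi)$. If $E$ is dualizable, we write
$\tr\phi\in\pi_0^s(\Lambda^fX_+)$ for the trace of $\phi^\sharp$. The
\textbf{Reidemeister trace} $R(f)$ is the trace of $f$ acting on $S_X$.

Now suppose $fi=ig$, and let $\phi$ be a self-map over $g$ of an
ex-fibration $E$ over $Y$. The pushforward $i_!E=E\odot{}_iX$ has the
self-map
\[
  i_!\phi\colon(e,\delta)\longmapsto(\phi e,f\delta)
\]
over $f$. The map $v\colon i_!S_Y\to S_X$ given by
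$(y,\delta)\mapsto\delta(1)$ intertwines $i_!g$ with $f$. Hence its cone
$C_{X|Y}=C(v)$ inherits a self-map over $f$, whose trace is by definition
the \textbf{relative Reidemeister trace} $R_{X|Y}(f)$.

The only further fact needed is that traces commute with pushforward.

\begin{lem}[{cf.\ \cite[Theorem~5.7]{PSmult}}]\label{lem:push}
If $E$ is dualizable, then so is $i_!E$, and $\tr(i_!\phi)=i_*\tr\phi$.
\end{lem}

\begin{proof}
Define $k\colon Y_g\odot{}_iX\to{}_iX\odot X_f$ by
$k(\gamma,\delta)=(i\gamma,f\delta)$. The maps
$(\id\odot k)(\phi^\sharp\odot\id)$ and $(i_!\phi)^\sharp$ send $(e,\delta)$
to $(\phi e,c,f\delta)$ and $(\phi e,f\delta,c)$, respectively. Cutting
$f\delta$ at a varying time gives a fiberwise homotopy between them. By
Lemma~\ref{lem:mult}, $i_!E$ is dualizable and
$\tr(i_!\phi)=\tr k\circ\tr\phi$. The four maps that make up $\tr k$ act on
$\gamma\in\Lambda^gY$ by
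\[
  \gamma\mapsto(\gamma,c,c)\mapsto(i\gamma,c,c)\mapsto(c,i\gamma,c)
  \mapsto c\cdot i\gamma\cdot c,
\]
so $\tr k=i_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:add} to $v\colon i_!S_Y\to S_X$ with $P=X_f$.
Together with Lemma~\ref{lem:push}, it shows that $C_{X|Y}$ is dualizable
and that
\[
  R_{X|Y}(f)=R(f)-\tr(i_!g)=R(f)-i_*R(g).
\]

Suppose that $i$ is a cofibration, and let $j\colon X\to Z=X/Y$ be the
quotient map. Applying $j$ to points and paths gives a fiberwise ex-map
$j_!C_{X|Y}\to\id_!C_{Z|\pt}$ that commutes with the self-maps. On total
spaces it is, up to equivalence, the map from the homotopy pushout of
$Z\leftarrow Y\to X$ to that of $Z\leftarrow\pt\to Z$. This is an
equivalence because $Z$ is the homotopy pushout of $\pt\leftarrow Y\to X$.
Lemma~\ref{lem:push}, applied to $j$ and to $\id_Z$, now gives
$j_*R_{X|Y}(f)=R_{Z|\pt}(f/Y)$.
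\end{proof}

\section{Linearity for absolute weights}\label{sec:lin}

In \cite{PS}, additivity is a special case of a formula for weighted
homotopy colimits. We finish by reversing that implication. The method is
the Hopf trace formula, with coefficients taken modulo conjugacy as in
\cite{Stallings}. For finite unweighted colimits, a deduction from
additivity appears in \cite[\S4]{Ramzi}.

Let $A$ be a small category. Its \textbf{conjugacy classes} are its
endomorphisms modulo the relation generated by
$\alpha\beta\sim\beta\alpha$; they form the set $\int^aA(a,a)$. A
\textbf{weight} is a functor $\Phi$ from $A^{\mathrm{op}}$ to based spaces.
For an $A$-shaped diagram $M$, the \textbf{weighted homotopy colimit}
$\colim^\Phi M$ is the homotopy coend of $\Phi\sm M$.

We use the standard cell theory for diagrams \cite[\S3]{DL}. Every weight is
weakly equivalent to a \textbf{free CW diagram}, built from cells $e$ of the
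form $D^{|e|}_+\sm A(-,a_e)_+$, and similarly for covariant diagrams.
Cellular approximation holds for such diagrams, and the strict coend
$\Phi\sm_A-$ with one of them computes the homotopy coend. We may therefore
take weights and their duals to be free CW diagrams, the maps between them
to be cellular, and coends to be strict. If $M$ is a diagram of
ex-fibrations, then $\Phi\sm_AM$ is an ex-fibration by the closure
properties in \S\ref{sec:traces}.

A weight $\Phi$ is \textbf{absolute} if there are a covariant diagram $\Psi$
and natural maps
\[
  \eta\colon S^n\to\Phi\sm_A\Psi,\qquad
  \ep\colon\Psi(a)\sm\Phi(a')\to S^n\sm A(a',a)_+
\]
satisfying the triangle identities up to natural homotopy after suspension.
We need only one of these identities, which says that
\begin{equation}\label{eq:triangle}
  S^n\sm\Phi\xto{\eta\sm\id}(\Phi\sm_A\Psi)\sm\Phi
  \xto{\id\sm\ep}\Phi\sm S^n\cong S^n\sm\Phi
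\end{equation}
is stably the identity. The \textbf{coefficient vector}
$\varphi=\sum\varphi_{[\alpha]}[\alpha]$ of $\Phi$ is the homology class of
\begin{equation}\label{eq:coeff}
  S^n\xto{\eta}\Phi\sm_A\Psi\cong{\textstyle\int^a}\Psi(a)\sm\Phi(a)
  \xto{\ep}S^n\sm{\textstyle\int^a}A(a,a)_+ .
\end{equation}
This is the element called $\tr(\id_\Phi)$ in \cite[\S3]{PS}. The target
there involves the homotopy coend of $A(-,-)$, but mapping that space to its
set of components $\int^aA(a,a)$ does not change $\pi_0^s$.

\begin{thm}[{\cite[\S3 and \S5]{PS}}]\label{thm:lin}
Let $\Phi$ be an absolute weight, $M$ an $A$-shaped diagram of dualizable
ex-fibrations over $X$, $P$ an ex-fibration over $X\times X$, and
$f\colon M\to M\odot P$ a natural map. Then $\colim^\Phi M$ is dualizable
and
\[
  \tr(\colim^\Phi f)=\sum_{[\alpha\colon a\to a]}
  \varphi_{[\alpha]}\,\tr(f_a\circ M_\alpha).
\]
\end{thm}

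\begin{proof}
By \eqref{eq:cyc} and the naturality of $f$, the element
$\tau[\alpha]=\tr(f_a\circ M_\alpha)$ depends only on the conjugacy class of
$\alpha$. Extend $\tau$ linearly. We must show that
$\tr(\colim^\Phi f)=\tau(\varphi)$.

First let $u$ be a cellular self-map of a weight $K$ with finitely many
cells. On cellular chains write $u_*e=\sum_{e'}e'\cdot u_{e'e}$, with
$u_{e'e}\in\Z A(a_e,a_{e'})$. We claim that $K\sm_AM$ is dualizable and that
\begin{equation}\label{eq:hopf}
  \tr(u\sm_Af)=\sum_e(-1)^{|e|}\,\tau[u_{ee}].
\end{equation}
Let $N_k=K^k\sm_AM$, where $K^k$ is the $k$-skeleton and $K^{-1}=\pt$. The
cone $C_k$ of $N_{k-1}\to N_k$ maps by a natural equivalence to the quotient
$\bigvee_{|e|=k}S^k\sm M_{a_e}$, so it is dualizable. Since $\Sigma N_k$ is
equivalent to the cone of $C_k\to\Sigma N_{k-1}$, induction and
Theorem~\ref{thm:add} show that every $N_k$ is dualizable. The component of
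$u$ from a $k$-cell $e$ to itself is a map $S^k\to S^k\sm A(a_e,a_e)_+$,
whose stable class is $u_{ee}$ by the Hurewicz theorem. So the corresponding
diagonal entry of the induced map on the quotient is
$\Sigma^k(f_{a_e}\circ M_{u_{ee}})$, where $M$ is extended linearly. Its
trace is $(-1)^k\tau[u_{ee}]$. Applying Theorem~\ref{thm:add} to each
$N_{k-1}\to N_k$ and summing gives \eqref{eq:hopf}.

Now return to $\Phi$. By compactness, $\eta$ lands in $K\sm_A\Psi$ for some
subcomplex $K\subset\Phi$ with finitely many cells. Hence
\eqref{eq:triangle} factors as
\[
  S^n\sm\Phi\xto{\ \rho\ }S^n\sm K\xto{\ \iota\ }S^n\sm\Phi,
\]
where $\iota$ is the inclusion. Thus $\Sigma^n\colim^\Phi M$ is a stable
retract of $(S^n\sm K)\sm_AM$, and so $\colim^\Phi M$ is dualizable. Put
$u=\rho\iota$. By \eqref{eq:cyc} and \eqref{eq:sign},
\begin{equation}\label{eq:retract}
  \tr(u\sm_Af)=\tr(\iota\rho\sm_Af)=(-1)^n\tr(\colim^\Phi f).
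\end{equation}

Finally we compute the diagonal entries of $u$. Let $\sigma$ be the
$n$-cell of $S^n$. On cellular chains write
\[
  \eta_*\sigma=\sum_e e\otimes d_e,\qquad
  \ep_*(d_e\otimes e)=\sigma\otimes b_e,
\]
where $e$ runs over the cells of $K$, the chain $d_e$ of $\Psi(a_e)$ has
degree $n-|e|$, and $b_e\in\Z A(a_e,a_e)$. The transposition in
\eqref{eq:coeff} gives
\[
  \varphi=\sum_e(-1)^{|e|(n-|e|)}[b_e].
\]
The transposition in \eqref{eq:triangle} shows that the diagonal entry of
$u$ at the cell $\sigma\otimes e$ is $(-1)^{n|e|}b_e$. Therefore
\eqref{eq:hopf}, applied to $S^n\sm K$, reads
\[
  \tr(u\sm_Af)=\sum_e(-1)^{n+|e|+n|e|}\,\tau[b_e]=(-1)^n\tau(\varphi).
\]
Comparing this with \eqref{eq:retract} proves the theorem.
\end{proof}

The case $X=\pt$, $P=S^0$ is the linearity formula for Lefschetz numbers,
and the case $P=X_f$ is the one for Reidemeister traces.

\begin{thebibliography}{CCRY}

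\bibitem[CCRY]{CCRY}
S.~Carmeli, B.~Cnossen, M.~Ramzi and L.~Yanovski,
\emph{Characters and transfer maps via categorified traces},
arXiv:2210.17364.

\bibitem[DL]{DL}
J.~F. Davis and W.~L\"uck,
\emph{Spaces over a category and assembly maps in isomorphism conjectures in
$K$- and $L$-theory}, $K$-Theory \textbf{15} (1998), 201--252.

\bibitem[DP]{DP}
A.~Dold and D.~Puppe, \emph{Duality, trace, and transfer},
Proceedings of the International Conference on Geometric Topology
(Warsaw, 1978), PWN, 1980, 81--102.

\bibitem[Fd]{Ferrand}
D.~Ferrand, \emph{On the non additivity of the trace in derived categories},
arXiv:math/0506589.

\bibitem[Fo]{Ferrario}
D.~Ferrario, \emph{Generalized Lefschetz numbers of pushout maps},
Topology Appl. \textbf{68} (1996), 67--81.

\bibitem[GPS]{GPS}
M.~Groth, K.~Ponto and M.~Shulman,
\emph{The additivity of traces in monoidal derivators},
J. $K$-Theory \textbf{14} (2014), 422--494.

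\bibitem[HSS]{HSS}
M.~Hoyois, S.~Scherotzke and N.~Sibilla,
\emph{Higher traces, noncommutative motives, and the categorified Chern
character}, Adv. Math. \textbf{309} (2017), 97--154.

\bibitem[LM]{LM}
J.~A. Lind and C.~Malkiewich,
\emph{The Morita equivalence between parametrized spectra and module
spectra}, arXiv:1702.07794.

\bibitem[Mal]{Mal}
C.~Malkiewich, \emph{A convenient category of parametrized spectra},
arXiv:2305.15327.

\bibitem[May]{May}
J.~P. May, \emph{The additivity of traces in triangulated categories},
Adv. Math. \textbf{163} (2001), 34--73.

\bibitem[MS]{MS}
J.~P. May and J.~Sigurdsson, \emph{Parametrized homotopy theory},
Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem[P1]{Ponto}
K.~Ponto, \emph{Fixed point theory and trace for bicategories},
Ast\'erisque \textbf{333} (2010).

\bibitem[P2]{PontoRel}
K.~Ponto, \emph{Relative fixed point theory},
Algebr. Geom. Topol. \textbf{11} (2011), 839--886.

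\bibitem[PS1]{PSshadows}
K.~Ponto and M.~Shulman, \emph{Shadows and traces in bicategories},
J. Homotopy Relat. Struct. \textbf{8} (2013), 151--200.

\bibitem[PS2]{PSmult}
K.~Ponto and M.~Shulman,
\emph{The multiplicativity of fixed point invariants},
Algebr. Geom. Topol. \textbf{14} (2014), 1275--1306.

\bibitem[PS3]{PS}
K.~Ponto and M.~Shulman, \emph{The linearity of fixed point invariants},
arXiv:1406.7861.

\bibitem[PS4]{PSlin}
K.~Ponto and M.~Shulman,
\emph{The linearity of traces in monoidal categories and bicategories},
Theory Appl. Categ. \textbf{31} (2016), 594--689.

\bibitem[Ram]{Ramzi}
M.~Ramzi, \emph{The additivity of traces in stable $\infty$-categories},
arXiv:2109.01512.

\bibitem[Sta]{Stallings}
J.~Stallings,
\emph{Centerless groups---an algebraic formulation of Gottlieb's theorem},
Topology \textbf{4} (1965), 129--134.

\end{thebibliography}

\end{document}
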